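\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\{0,1\}}
\newcommand{\Vars}{\operatorname{Vars}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title[Resolution under a Promise]{Resolution under a Promise:\\
Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dershowitz and Tzameret augmented resolution with axioms that discard up to
$\Lambda$ truth assignments, and stated an exponential separation between two
sizes of the promise $\Lambda$. We give short, self-contained proofs of both
halves of the separation, the second in a corrected form:
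\begin{enumerate}
\item Under the promise $\eps\cdot2^n$, every unsatisfiable CNF formula of
constant width has a linear-size refutation.
\item Under the promise $2^{\delta n}$, random 3CNF formulas with
$n^{3/2-\eta}$ clauses require refutations of size $\exp(n^{\Omega(1)})$,
whichever assignments are discarded, provided that the lines are clauses in the
original variables.
\end{enumerate}
The proviso cannot be dropped. In the system as originally defined, these
formulas have quadratic-size refutations whenever $17/18<\delta<1$.
\end{abstract}

\keywords{Proof complexity, resolution, promise problems, random 3CNF}
\maketitle

\section{Introduction}

A refutation ordinarily has to rule out every truth assignment. Suppose,
however, that a formula in $n$ variables is promised to be either unsatisfiable
or satisfied by more than $\Lambda$ assignments. Then it is enough to rule out
all but $\Lambda$ of them. Dershowitz and Tzameret~\cite{DT} turned this
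observation into a proof system, \emph{promise resolution}. A refutation in their
system chooses some Boolean circuits, proves that their images together miss at
most $\Lambda$ assignments, and then shows that no point of these images
satisfies the formula.

The main result of~\cite{DT} has two halves: a big promise makes every
unsatisfiable 3CNF easy, and a smaller promise leaves random 3CNF formulas hard.
Our aim is to prove this by arguments that are as direct as possible. We obtain
the first half in full, and somewhat more. The second half is false as stated. We
give a counterexample, and prove the lower bound for refutations that may
discard arbitrary assignments but have no extension variables.

\subsection{Background and Motivation}

We refer to the arXiv version of~\cite{DT} and use its numbering. The two
statements in question are as follows.
\begin{itemize}
\item[(A)] \cite[Theorem 2]{DT} For constant $0<\eps<1$, each unsatisfiable
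3CNF has a polynomial-size promise resolution refutation under the promise
$\eps\cdot2^n$.
\item[(B)] \cite[Theorem 6]{DT} For constants $0<\delta<1$ and $0<\eta<1/2$, a
random 3CNF with $n^{3/2-\eta}$ clauses requires, with high probability, promise
resolution refutations of size $\exp(\Omega(n^{(3\eta-1)/(1-\eta)}))$ under the
promise $2^{\delta n}$.
\end{itemize}
In (B) we have substituted the density $\beta=n^{1/2-\eta}$ into the exponent
$\beta^{-4/(1-\eta)}n$ of~\cite{DT}. The bound has content only for $\eta>1/3$,
although the introduction of~\cite{DT} asserts exponential hardness for all
these densities.

The original proof of (A) is modeled on an algorithm of Trevisan~\cite{Tre}.
Either the formula has many variable-disjoint clauses, and the promise axiom is
used, or it has a small hitting set, and one branches down to 2CNF formulas. We
need neither this dichotomy nor 2CNF refutations. An unsatisfiable formula always
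has a clause that is not yet satisfied, and we simply keep querying one.
Branching on clauses under such a promise goes back to Hirsch~\cite{Hir}, and
the resulting Lemma~\ref{lemCore} is also a special case of Tantau's Threshold
Locality Theorem~\cite{Tan}. The circuits we then build are essentially those
of~\cite{DT}.

The argument for (B) in~\cite{DT} uses the size-width tradeoff of Ben-Sasson and
Wigderson~\cite{BW}, a subadditive measure on clauses, two properties of random
formulas quoted from~\cite{BKPS,BW}, and a rewriting of the axiom in constant
width. We use one union bound and one lemma on extending partial assignments,
which rests on Hall's theorem. The ingredients are familiar. The hardness of
random formulas for resolution is due to Chv\'atal and Szemer\'edi~\cite{CS},
and for $n^{3/2-\eta}$ clauses see Ben-Sasson~\cite{BS}. Satisfying the wide
clauses of a proof greedily comes from~\cite{CEI,BP}. Locally consistent
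assignments, and their construction from matchings, appear in~\cite{AD,BG}. The
maximal set in Lemma~\ref{lemExt} is a version of the closure used
in~\cite{AR,Ale}. The point of our arrangement is that a single lemma both
removes the wide clauses and handles the narrow ones.

\subsection{Results}

In Section~\ref{secBig} we prove a strengthening of (A).

\subsubsection*{Main Result 1} For all constants $k$ and $0<\eps<1$, every
unsatisfiable CNF of width at most $k$ has a promise resolution refutation of
size $O(n)$ under the promise $\eps\cdot2^n$.

\medskip
For the lower bound we work with \emph{clausal} promise refutations
(Definition~\ref{defClausal}). Their lines are clauses in the original
variables, and their inferences need only be valid outside an arbitrary set of
$\Lambda$ assignments. This is the relaxed notion of implication described at
the start of Section~5 of~\cite{DT}, with no extension variables allowed. In
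Section~\ref{secSmall} we prove the following.

\subsubsection*{Main Result 2} Let $0<\delta<1$, $0<\eta<1/2$ and $0<a<2\eta$ be
constants. With high probability, clausal refutations of a random 3CNF with
$n^{3/2-\eta}$ clauses under the promise $2^{\delta n}$ have size
$\exp(\Omega(n^a))$.

\medskip
This rate is higher than that of (B), and is nontrivial for every $\eta$. Under
a big promise, clausal refutations of constant size always exist, so the
exponential separation holds within the clausal model.

The change of model is necessary. Section~\ref{secFalse} shows that (B) is false
for all $17/18<\delta<1$ and $1/3<\eta<1/2$. For the other values of $\delta$,
the appendix shows that (B) would imply an exponential lower bound for extended
resolution, and that the hardness asserted for small $\eta$ fails.

\section{Preliminaries}

\subsection{Notations}

The \emph{original variables} are $X=\{x_1,\dots,x_n\}$, and all others are
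\emph{extension variables}. Throughout, $n$ is sufficiently large. A clause is a
set of literals on distinct variables, its \emph{width} is their number, and
$\Box$ is the empty clause. We write $\Vars(K)$ for the set of variables of $K$.
A partial assignment $\rho$ has domain $\dom\rho$. It \emph{satisfies} a clause
if it makes some literal true, and \emph{falsifies} it if it makes all literals
false.

A \emph{random 3CNF} with $m$ clauses consists of $m$ independent, uniformly
chosen clauses of width three over $X$. ``With high probability'' means with
probability $1-o(1)$.

\subsection{Resolution Refutation Systems}

Resolution derives $D\vee E$ from $D\vee x$ and $E\vee\neg x$. A
\emph{refutation} is a derivation of $\Box$, and its \emph{size} is its number
of clauses. Replacing an initial clause by a subclause never makes a refutation
longer, so we say that $D$ is derived when some subclause of $D$ is. By
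completeness, a clause implied by a formula on $O(1)$ variables can be derived
from it in $O(1)$ steps.

\subsection{Boolean Circuit Encoding}

Circuits use $\neg$ and binary $\wedge,\vee$, with constants computed as
$w\wedge\neg w$ and $w\vee\neg w$. Each output bit has its own circuit. Each
gate has a variable, and its \emph{gate clauses} express its truth table.

\section{Promise Proof Systems}

\subsection{Promise Axioms}

We recall the axioms of~\cite{DT}. An axiom is specified by circuits
$C^{(1)},\dots,C^{(t)}$, where $C^{(i)}$ has $m_i$ inputs and $n$ outputs.
\begin{itemize}
\item For the \emph{big promise} $\Lambda=\eps\cdot2^n$, put
$r=\lceil\log_2(1/\eps)\rceil$, $t=2^r-1$ and $m_i=n-r$.
\item For the \emph{smaller promise} $\Lambda=2^{\delta n}$, put
$t=\lceil(1-\delta)n\rceil$ and $m_i=n-i$.
\end{itemize}
In both cases $\sum_i2^{m_i}\ge2^n-\Lambda$. The axiom is the disjunction of the
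following \emph{cases}, where $W$ and $W'$ stand for disjoint vectors of
extension variables of the appropriate lengths:
\[
\begin{array}{lll}
N_i:&C^{(i)}(W)\equiv C^{(i)}(W')\ \text{ and }\ W\not\equiv W'
   &(1\le i\le t),\\[2pt]
D_{ij}:&C^{(i)}(W)\equiv C^{(j)}(W')&(1\le i<j\le t),\\[2pt]
R_i:&C^{(i)}(W)\equiv X&(1\le i\le t).
\end{array}
\]
Thus either a circuit is not injective, or two images meet, or $X$ lies in one
of the images. An assignment to $X$ is \emph{discarded} if no extension of it
satisfies the axiom. By the count above, at most $\Lambda$ assignments are
discarded.

Each case is written as a CNF. It contains the gate clauses of its
circuits.\footnote{The appendix of~\cite{DT} lists the gate clauses with the
non-injectivity case and only refers back to the output variables when it comes
to $R_i$. They must be in force in $R_i$ too, for the CNF to express the stated
axiom, and the proof of (A) in~\cite{DT} uses them there.} An equality
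$y\equiv z$ of two bits is written with a new variable $u$ as the clauses $u$,
$\neg u\vee\neg y\vee z$ and $\neg u\vee y\vee\neg z$. The inequality
$W\not\equiv W'$ is written as
\[
v_h\vee w_h\vee w'_h,\qquad v_h\vee\neg w_h\vee\neg w'_h\qquad(1\le h\le m_i),
\]
together with the \emph{long clause} $\neg v_1\vee\dots\vee\neg v_{m_i}$.

To form the disjunction, each case $F$ gets a selector variable $p_F$, and the
axiom contains
\begin{equation}\label{eqSel}
\neg q_1\vee\bigvee_ip_{N_i},\qquad
\neg q_2\vee\bigvee_{i<j}p_{D_{ij}},\qquad
q_1\vee q_2\vee\bigvee_ip_{R_i}.
\end{equation}
The \emph{guards} of $N_i$, $D_{ij}$ and $R_i$ are, respectively,
\[
\neg q_1\vee\neg p_{N_i},\qquad\neg q_2\vee\neg p_{D_{ij}},\qquad
q_1\vee q_2\vee\neg p_{R_i}.
\]
Each clause of a case enters the axiom with its guard added. (In~\cite{DT} some
clauses receive only part of the guard, which can only shorten our refutations.)

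\subsection{Promise Resolution}

\begin{definition}[Promise resolution \cite{DT}]
A \emph{promise resolution refutation} of a CNF $K$ over $X$, under the promise
$\Lambda$, is a resolution refutation of $K$ together with one promise axiom for
$\Lambda$.
\end{definition}

To build one, \emph{it suffices to refute each case separately, with the help of
$K$}. Indeed, once the guards are restored, these refutations derive the guards.
Resolving the guards with~\eqref{eqSel} gives $\neg q_1$, $\neg q_2$ and
$q_1\vee q_2$, and hence $\Box$, in $O(t^2)$ further steps.

\begin{definition}[Clausal promise refutation]\label{defClausal}
A \emph{clausal refutation} of $K$ under the promise $\Lambda$ consists of a set
$B\subseteq\BB^X$ with $|B|\le\Lambda$ and a sequence of clauses over $X$, its
\emph{lines}, ending in $\Box$. Each line either belongs to $K$ or has at most two
earlier lines as \emph{premises}, in the sense that every assignment outside $B$
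that satisfies the premises satisfies the line. The size is the number of lines.
\end{definition}

The set $B$ may depend on $K$ and need not have a short description. Any clause
that holds outside $B$ may be introduced without premises. In particular, a
promise resolution refutation in which no clause derived with the help of $K$
contains an extension variable gives a clausal refutation: let $B$ be the
discarded set, and delete the clauses that contain extension variables.

\section{Big Promise: Upper Bound}\label{secBig}

\begin{theorem}\label{thmBig}
Let $k\ge1$ and $0<\eps<1$ be constants, and let $K$ be an unsatisfiable CNF over
$X$ of width at most $k$. Under the promise $\eps\cdot2^n$, the formula $K$ has a
promise resolution refutation of size $O(n)$ and a clausal refutation of size
$O(1)$.
\end{theorem}

We first find a constant number of clauses of $K$ that exclude almost all
assignments, and then let the axiom discard the rest.

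\begin{lemma}\label{lemCore}
Let $K$ be as above, let $r\ge1$, and put $d=2^kr$. Some set $T\subseteq K$ of at
most $2^{kd}$ clauses is satisfied by at most a $2^{-r}$ fraction of all
assignments.
\end{lemma}

\begin{proof}
Examine a uniformly random assignment for at most $d$ rounds. In each round,
take the first clause of $K$ that is not satisfied by the bits read so far. There
is one, because $K$ is unsatisfiable. Read its remaining variables, and halt if
the clause is false. Whatever happened earlier, a round halts with probability
at least $2^{-k}$. So the probability of never halting is at most
$(1-2^{-k})^d\le2^{-r}$.

Let $T$ consist of all clauses taken in any run. A round has at most $2^k$
outcomes, so $|T|\le2^{kd}$. On an assignment that satisfies $T$, the process
never halts.
\end{proof}

The next lemma contains all the reasoning inside resolution. It applies to both
promises, and we use it again in Section~\ref{secFalse}.

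\begin{lemma}\label{lemBlocks}
Partition $X$ into blocks of size $O(1)$, and let $\pi$ be a permutation of
$\BB^X$ that acts separately on each block. Let $\rho_1,\dots,\rho_t$ be pairwise
inconsistent partial assignments, where $\rho_i$ leaves $m_i$ variables free.
Suppose that for each $i$ there is a block $V$ such that, for every total
$\alpha$ extending $\rho_i$, the assignment $\pi(\alpha)$ falsifies a clause of
$K$ over $V$. Then $K$ has a promise resolution refutation of size $O(tn)$.
\end{lemma}

\begin{proof}
Let $C^{(i)}$ place its inputs in the free positions of $\rho_i$ and apply $\pi$.
Each output bit is either constant or depends only on the inputs placed in its
block, so we give it a circuit of constant size. For a case $F$ and a block $V$,
let $F[V]$ consist of the gate and equality clauses for the outputs in $V$ and,
if $F=N_i$, the two short inequality clauses for each input in $V$. This formula
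has $O(1)$ variables. We refute the cases in turn.
\begin{itemize}
\item[$R_i$:] Take the block $V$ from the hypothesis. Then $R_i[V]$ contradicts
the clauses of $K$ over $V$. This takes $O(1)$ steps.
\item[$D_{ij}$:] Take a block $V$ in which $\rho_i$ and $\rho_j$ disagree. Since
$\pi$ is injective on that block, $D_{ij}[V]$ is unsatisfiable. This takes $O(1)$
steps.
\item[$N_i$:] If input $h$ lies in block $V$, injectivity shows that $N_i[V]$
implies $w_h\equiv w'_h$, and therefore $v_h$. Derive each $v_h$ in $O(1)$ steps
and resolve it with the long clause. This takes $O(n)$ steps.
\end{itemize}
The total is $O(tn+t^2)=O(tn)$. (The whole axiom, including its unused clauses,
has $O(t^2n)$ clauses.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBig}]
Apply Lemma~\ref{lemCore} with $r=\lceil\log_2(1/\eps)\rceil$. Let
$V\supseteq\Vars(T)$ be a set of constant size, and fix $r$ variables
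$z_1,\dots,z_r\in V$. At most $2^{|V|-r}$ assignments to $V$ satisfy $T$. Hence
some permutation $\pi$ of $\BB^V$ maps every assignment with
$(z_1,\dots,z_r)\ne0^r$ to one that falsifies a clause of $T$. Make the other
variables singleton blocks on which $\pi$ is the identity. Let
$\rho_1,\dots,\rho_t$ be the $2^r-1$ nonzero assignments to $z_1,\dots,z_r$. Now
Lemma~\ref{lemBlocks} gives a refutation of size $O(n)$.

For the clausal refutation, let $B$ be the set of assignments satisfying $T$. For
each assignment to $V$ that satisfies $T$, the clause excluding it holds outside
$B$. These clauses and $T$ form a contradiction on $O(1)$ variables.
\end{proof}

\section{Smaller Promise: Lower Bound}\label{secSmall}

\subsection{The Lower Bound}

\begin{theorem}\label{thmSmall}
Let $0<\eta<1/2$ and $1/2<\lambda<1/2+\eta$ be constants, and let $K$ be a random
3CNF with $n^{3/2-\eta}$ clauses. With high probability, every clausal refutation
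of $K$ under any promise $\Lambda\le2^{n-n^\lambda}$ has size
$\exp(\Omega(n^{2\lambda-1}))$.
\end{theorem}

\begin{remark}
Since $\lambda<1$, the theorem covers every promise $2^{\delta n}$, and
$\lambda=(1+a)/2$ gives Main Result~2. For $\eta>1/3$, the admissible value
$\lambda=\eta/(1-\eta)$ gives exactly the rate in (B). It also covers the larger
promises $2^{n-n^\xi}$, $\xi>\eta/(1-\eta)$, of~\cite[Remark 1]{DT}.
\end{remark}

Put $\beta=n^{1/2-\eta}$ and $s=\lfloor n^\lambda\rfloor$. As
$1-\lambda>1/2-\eta$, we can fix a constant $0<\gamma<1$ with
$(1-\lambda)(1-\gamma)>1/2-\eta$. Randomness is used only in the following
standard estimate.

\begin{lemma}\label{lemExp}
With high probability, for all $j\le2s$, any $j$ clauses of $K$ contain at least
$(1+\gamma)j$ variables.
\end{lemma}

\begin{proof}
Otherwise, for some $1\le j\le2s$, there are $j$ clauses inside a set of
$v=\lfloor(1+\gamma)j\rfloor\le2j$ variables. For a given $j$, this has
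probability at most
\[
\binom{\beta n}{j}\binom nv\Big(\frac vn\Big)^{3j}
\le\Big(\frac{e\beta n}{j}\Big)^je^{2j}\Big(\frac{2j}n\Big)^{(2-\gamma)j}
\le\Big(4e^3\beta\Big(\frac jn\Big)^{1-\gamma}\Big)^j.
\]
By the choice of $\gamma$, the base of the last power is $o(1)$, uniformly in
$j\le2s$. So the sum over $j$ is $o(1)$.
\end{proof}

Fix a formula $K$ with this property. Call a partial assignment \emph{good} if
each set of at most $s$ clauses of $K$ is satisfied by some extension of it. A
good assignment falsifies no clause of $K$, and its sub-assignments are good. The
empty assignment is good: by Hall's theorem, any $s$ or fewer clauses can be
matched to distinct variables of their own, and each variable can be set to
satisfy its clause.

\begin{lemma}\label{lemExt}
Let $\rho$ be good, and let $\dom\rho\subseteq A\subseteq X$ with
$|A|\le\gamma s$. Then $\rho$ has a good extension $\sigma$ with
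$A\subseteq\dom\sigma$ and $|\dom\sigma|\le2|A|/\gamma$ that remains good when
any one further variable is given either value.
\end{lemma}

\begin{proof}
Let $J\subseteq K$ be maximal subject to $|J|\le2s$ and
$|\Vars(J)\setminus A|\le|J|$. The empty set meets these conditions. By
Lemma~\ref{lemExp}, $(1+\gamma)|J|\le|A|+|J|$, so $|J|\le|A|/\gamma\le s$. The set
$A'=A\cup\Vars(J)$ has at most $|A|+|J|\le2|A|/\gamma$ variables. Since $\rho$ is
good, it has an extension $\sigma$ with domain $A'$ that satisfies $J$.

Let $x\notin A'$, and let $I$ be a set of at most $s$ clauses of $K\setminus J$.
Every nonempty $I'\subseteq I$ has more than $|I'|$ variables outside $A'$, since
otherwise $J\cup I'$ would contradict the maximality of $J$. By Hall's theorem,
the clauses of $I$ can be matched to distinct variables of their own outside
$A'\cup\{x\}$. So $I$ can be satisfied along with $\sigma$, whichever value $x$
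takes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSmall}]
Put $w=\lfloor\gamma^2s/10\rfloor$, so that $w^2/2n=\Omega(n^{2\lambda-1})$.
Suppose that $K$ has a clausal refutation, with discarded set $B$, of size
$L<\exp(w^2/2n)$. Call a line \emph{wide} if its width exceeds $3w/\gamma$, and
\emph{narrow} otherwise.

\emph{Step 1: some good $\rho$ on at most $w$ variables satisfies all wide
lines.} Start with the empty assignment and add one variable at a time. Given the
current good $\rho$, on fewer than $w$ variables, take $\sigma$ from
Lemma~\ref{lemExt} with $A=\dom\rho$. As $|\dom\sigma|\le2w/\gamma$, each wide
line has at least $w$ literals outside $\dom\sigma$. So one literal outside
$\dom\sigma$ occurs in at least a $w/2n$ fraction of the wide lines that $\rho$
does not satisfy. Extend $\rho$ by making this literal true. The result is good,
because the same extension of $\sigma$ is good. After $w$ steps, the number of
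wide lines not satisfied is at most $L(1-w/2n)^w<1$.

\emph{Step 2: some inference is invalid.} Let $D$ be the first line falsified by
a good extension of $\rho$. It exists, because $\rho$ falsifies $\Box$. The line
$D$ is narrow and does not belong to $K$. Let $A$ consist of $\dom\rho$ and the
variables of $D$ and of its narrow premises. Then
\[
|A|\le w+9w/\gamma\le\gamma s<n^\lambda.
\]
Take a good extension of $\rho$ that falsifies $D$, and restrict it to
$\dom\rho\cup\Vars(D)$. By Lemma~\ref{lemExt}, it extends to a good $\tau$ with
domain $A$. The assignment $\tau$ satisfies the wide premises of $D$, since
$\rho$ does. It assigns all variables of the narrow premises and, by the choice
of $D$, does not falsify them; so it satisfies them too. Thus all
$2^{n-|A|}>\Lambda$ total extensions of $\tau$ satisfy the premises and falsify
$D$. One of them lies outside $B$, a contradiction.
\end{proof}

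\subsection{Why Extension Variables Must Be Excluded}\label{secFalse}

Lemma~\ref{lemBlocks} also yields a counterexample to (B).

\begin{theorem}\label{thmFalse}
Let $17/18<\delta<1$ be a constant and let $\beta\to\infty$. With high
probability, a random 3CNF with $\beta n$ clauses has a promise resolution
refutation of size $O(n^2)$ under the promise $2^{\delta n}$.
\end{theorem}

\begin{proof}
Define $\theta>0$ by $18(1-\delta)=1-2\theta$. The probability that some set of
at least $\theta n$ variables contains no clause of the formula is at most
$2^n(1-\theta^3/2)^{\beta n}=o(1)$. So, with high probability, a maximal family
of variable-disjoint clauses covers at least $(1-\theta)n\ge18t$ variables, where
$t=\lceil(1-\delta)n\rceil$.

Group $6t$ of these clauses into sixes, on blocks $V_1,\dots,V_t$ of $18$
variables each, and pick $z_i\in V_i$. The six clauses of $V_i$ are satisfied by
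a fraction $(7/8)^6<1/2$ of its assignments. Hence some permutation of
$\BB^{V_i}$ maps every assignment with $z_i=1$ to one that falsifies one of the
six. Let $\pi$ act by these permutations, and as the identity on the other
variables. Let $\rho_i$ set $z_1=\dots=z_{i-1}=0$ and $z_i=1$. These assignments
are pairwise inconsistent, and $\rho_i$ leaves $n-i$ variables free.
Lemma~\ref{lemBlocks} applies.
\end{proof}

For example, at $\delta=0.95$ and $\eta=0.4$, statement (B) asserts a lower bound
of $\exp(\Omega(n^{1/3}))$, while the size is in fact $O(n^2)$.

The gap in~\cite{DT} is at the end of the proof of its Lemma~10. An assignment
that falsifies a line $D$ is given new values on the extension variables, so as
to satisfy the promise axiom, and is then assumed still to falsify $D$. This need
not hold when $D$ contains extension variables. In addition, the size-width
tradeoff is applied with $n$ as the number of variables, which leaves the
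extension variables uncounted.

\section{Conclusion}

The upper bound of~\cite{DT} holds with linear size for every constant width. The
lower bound holds, at a higher rate, for clausal refutations, and fails for
promise resolution itself. We have not decided (B) for $\delta\le17/18$ and
$\eta>1/3$. By the appendix, a proof would give an exponential lower bound for
extended resolution, and we know of no such bound. A counterexample seems more
likely. Hsieh, Mohanty and Xu~\cite{HMX} efficiently certify that random 3CNF
formulas of these densities have at most $2^{o(n)}$ satisfying assignments. Can
their certificates be turned into promise resolution refutations?

\appendix
\section{Encoding Extended Resolution}

This appendix is not needed for the proofs above. An \emph{extended resolution}
refutation of $K$ is a resolution refutation of $K$ together with the gate
clauses of some circuit $E$ on the inputs $X$. Its size includes the gates of
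$E$. The next proof stores $E$ inside another circuit, a device also used for
implicit proofs; see~\cite[Section 3.1]{PT}.

\begin{proposition}\label{propER}
Let $0<\delta<1$. A 3CNF $K$ with an extended resolution refutation of size $L$
has a promise resolution refutation of size $O(n(n+L))$ under the promise
$2^{\delta n}$.
\end{proposition}

\begin{proof}
Let $C^{(i)}(W)=0^{i-1}1W$, with the first output bit, a constant, computed as
follows. Form the vector $Y=0^{i-1}1W$ from new constant gates and the inputs. Run
a copy of $E$ on $Y$, let $g$ be the conjunction of all gates so far, and output
$g\wedge\neg g$ or $g\vee\neg g$, as required. The last two gates alone force the
value of this bit. So $N_i$ and $D_{ij}$ are refuted as in
Lemma~\ref{lemBlocks}, with singleton blocks and $\pi$ the identity.

In case $R_i$, each equivalence $y_h\equiv x_h$ follows from $O(1)$ clauses.
Hence each clause of $K$, rewritten in the variables $Y$, is derived in $O(1)$
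steps. The gate clauses of $E$ on $Y$ are present, so we can replay the given
refutation.
\end{proof}

M\"uller and Tzameret~\cite{MT} proved that, for a sufficiently large constant
$c$, a random 3CNF with $cn^{1.4}$ clauses has polynomial-size
$\mathbf{TC}^0$-Frege refutations with high probability. Such refutations
translate with polynomial overhead into extended Frege, and from there into
extended resolution~\cite{CR}. By Proposition~\ref{propER}, for every
$0<\delta<1$ and $0<\eta<1/10$, a random 3CNF with $n^{3/2-\eta}$ clauses
therefore has, with high probability, a polynomial-size promise resolution
refutation under the promise $2^{\delta n}$.

\begin{thebibliography}{99}

\bibitem{Ale} M. Alekhnovich. Lower bounds for $k$-DNF resolution on random
3-CNFs. In \emph{Proc.\ STOC}, 2005.

\bibitem{AR} M. Alekhnovich and A. Razborov. Lower bounds for polynomial
calculus: non-binomial case. In \emph{Proc.\ FOCS}, 2001.

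\bibitem{AD} A. Atserias and V. Dalmau. A combinatorial characterization of
resolution width. \emph{J. Comput. System Sci.} 74, 2008.

\bibitem{BKPS} P. Beame, R. Karp, T. Pitassi and M. Saks. The efficiency of
resolution and Davis--Putnam procedures. \emph{SIAM J. Comput.} 31, 2002.

\bibitem{BP} P. Beame and T. Pitassi. Simplified and improved resolution lower
bounds. In \emph{Proc.\ FOCS}, 1996.

\bibitem{BS} E. Ben-Sasson. \emph{Expansion in Proof Complexity}. PhD thesis,
Hebrew University, 2001.

\bibitem{BG} E. Ben-Sasson and N. Galesi. Space complexity of random formulae in
resolution. \emph{Random Structures Algorithms} 23, 2003.

\bibitem{BW} E. Ben-Sasson and A. Wigderson. Short proofs are narrow---resolution
made simple. \emph{J. ACM} 48, 2001.

\bibitem{CS} V. Chv\'atal and E. Szemer\'edi. Many hard examples for resolution.
\emph{J. ACM} 35, 1988.

\bibitem{CEI} M. Clegg, J. Edmonds and R. Impagliazzo. Using the Groebner basis
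algorithm to find proofs of unsatisfiability. In \emph{Proc.\ STOC}, 1996.

\bibitem{CR} S. Cook and R. Reckhow. The relative efficiency of propositional
proof systems. \emph{J. Symbolic Logic} 44, 1979.

\bibitem{DT} N. Dershowitz and I. Tzameret. Complexity of propositional proofs
under a promise. arXiv:0707.4255, 2007. Also in \emph{Proc.\ ICALP}, 2007, and
\emph{ACM Trans. Comput. Logic} 11, 2010.

\bibitem{Hir} E. A. Hirsch. A fast deterministic algorithm for formulas that have
many satisfying assignments. \emph{Logic J. IGPL} 6, 1998.

\bibitem{HMX} J.-T. Hsieh, S. Mohanty and J. Xu. Certifying solution geometry in
random CSPs: counts, clusters and balance. arXiv:2106.12710, 2021.

\bibitem{MT} S. M\"uller and I. Tzameret. Short propositional refutations for
dense random 3CNF formulas. arXiv:1101.3970, 2011.

\bibitem{PT} P. Pudl\'ak and N. Thapen. Quantified propositional calculi and
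narrow implicit proofs. arXiv:2606.10535, 2026.

\bibitem{Tan} T. Tantau. On the satisfaction probabilities of $k$-CNF formulas.
arXiv:2201.08895, 2022.

\bibitem{Tre} L. Trevisan. A note on approximate counting for $k$-DNF. In
\emph{Proc.\ APPROX-RANDOM}, 2004.

\end{thebibliography}

\end{document}
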